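\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\indic}[1]{\mathbf{1}(#1)}

\title{A Short Proof of the Asymptotic Optimality of\\ Speed-Aware JSQ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The speed-aware Join-the-Shortest-Queue (SA-JSQ) scheme sends each job to the fastest of the servers holding the fewest jobs. Bhambay and Mukhopadhyay proved that, for $N$ heterogeneous servers with infinite buffers and a fixed load below capacity, this scheme minimises the mean response time as $N\to\infty$. Their proof uses couplings, exponential tail bounds and a fluid limit with two time-scales. We give a short proof of their theorem that needs none of these. Its main step is a drift inequality for one quadratic Lyapunov function. Applied to the finite system, the inequality shows that the stationary state concentrates at the optimal point. Applied to the fluid equations, it shows that this point is their unique fixed point and is globally attractive. The proof also bounds the expected stationary distance to the fixed point by $O(N^{-1/2})$ at every load below capacity.
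\end{abstract}

\section{Introduction}

A data centre must place each request on one of its servers as soon as the request arrives, and the rule it uses largely determines the delay that users see. In the standard model of this problem, jobs arrive at rate $N\lambda$ to $N$ parallel queues. If the servers are identical, the Join-the-Shortest-Queue (JSQ) scheme minimises the mean response time~\cite{Winston,Weber}. If their speeds differ, JSQ may give a job to a slow server while a fast one is free. The \emph{Speed-Aware JSQ (SA-JSQ)} scheme avoids this by breaking ties in favour of the fastest server.

Bhambay and Mukhopadhyay~\cite{BM} showed that this change is enough in large systems with infinite buffers. The stationary state under SA-JSQ converges to the unique, globally attractive fixed point of a fluid limit, and the mean response time converges to the smallest value that any scheme can achieve. The fixed point is easy to describe: the fastest servers carry the whole load, with one job each, and the others are idle. The proof is much longer than this description suggests. It combines a comparison with a central queue, a monotone coupling, exponential moment bounds, and the analysis of a multi-dimensional chain running on a fast time-scale. This leads us to ask: \emph{can the optimality of SA-JSQ be read directly from the balance equations of the finite system?}

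\subsection{Contributions}

We show that it can. The idea is clearest for identical servers of speed one. Let $u$ be the stationary fraction of idle servers. Conservation of flow gives $\E[u]=1-\lambda$. Whenever $u>0$, every arrival removes an idle server, while idle servers are created at rate at most $N(1-u)$. Equating the mean drift of $u^2$ to zero therefore gives
\[
\operatorname{Var}(u)=\E\big[u\,(u-(1-\lambda))\big]\le 1/N .
\]
By Chebyshev's inequality, all servers are busy with probability $O(1/N)$. Jobs waiting in the buffers only slow the creation of idle servers, so no prior control of the queue lengths is needed. For heterogeneous servers, we apply this computation to two nested groups of fast servers and add the results. Our contributions are as follows.

\begin{enumerate}
\item \emph{Stationary bounds and optimality}: We prove that the stationary state is within expected $\ell_1$-distance $O(N^{-1/2})$ of the fixed point. This gives the interchange of limits of~\cite{BM}, together with an upper bound on the distance, whose dependence on $N$ was left open there. The mean response time is within $O(N^{-1/2})$ of the optimum, and within $O(1/N)$ at all but finitely many loads.

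\item \emph{Global stability}: The same Lyapunov function shows that every solution of the fluid equations converges to the fixed point. The convergence holds in $\ell_1$, whereas~\cite{BM} gives it component-wise.
\end{enumerate}

The proof is self-contained apart from Foster's criterion and Little's law. The stochastic comparison, monotonicity and exponential tail theorems of~\cite{BM} are neither used nor reproved. The process-level limit is not used either, but we derive it in the appendix to connect the fluid equations with the finite system.

\subsection{Related works}

The result proved here is Theorem~11 of~\cite{BM}, together with the optimality statement obtained there from Corollary~6 (we follow the arXiv numbering). That work obtains its fluid limit by the averaging method of Hunt and Kurtz~\cite{HK}. Earlier, Stolyar~\cite{Stolyar} used monotonicity and fluid limits to show that waiting vanishes in heterogeneous systems when idle servers are given priority. Vanishing waiting does not by itself give optimality, because service times depend on which servers are used.

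Another line of work bounds the stationary state directly, by the drift method~\cite{ES} combined with Stein's method and state-space collapse~\cite{LY20}. Weng, Zhou and Srikant~\cite{WZS} proved in this way that the same scheme is asymptotically optimal with finite buffers, even under compatibility constraints. The division of the pools at the slowest one needed to carry the load appears in their paper, as does the lower bound of Section~\ref{sec:lower}. Liu and Ying~\cite{LY25} treat individually heterogeneous servers with finite buffers in heavy traffic, and use the number of idle servers among the fastest ones as a Lyapunov function. Both~\cite{WZS} and~\cite{LY25} establish several tail bounds in succession before comparing generators, and their estimates grow with the buffer size. Our argument has no collapse step and allows infinite buffers.

Infinite buffers have also been studied near critical load. In the Halfin--Whitt regime, Bhambay, B\"uke and Mukhopadhyay~\cite{BBM} prove optimality of SA-JSQ using a Lyapunov function obtained from a partial differential equation. B\"uke, Mukhopadhyay and Tekin~\cite{BMT} extend this to individually heterogeneous servers using couplings. For identical servers in heavy traffic, You~\cite{You} studies idle-first schemes through flow balance and stationary identities involving the number of idle servers, which is close in spirit to our approach.

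Drift identities for idle counts are thus not new. What we add is the function~\eqref{eq:L} and the observation that its drift settles both the stationary and the fluid problem at fixed load. From~\cite{BM} we borrow the use of a sum of squared queue lengths for stability, and the closing step of the global stability proof, that queues drain once idle servers are always present.

\subsection{General Notations}

We write $[n]=\{1,\dots,n\}$, $(y)_+=\max(y,0)$ and $y\wedge z=\min(y,z)$. The indicator of $A$ is $\indic{A}$, weak convergence is denoted by $\Rightarrow$, and empty sums are zero. The letter $C$ denotes constants that may depend on the load and on the pool speeds and proportions, but not on $N$.

\subsection{Organisation}

Section~\ref{sec:model} describes the model and Section~\ref{sec:lower} gives the lower bound. The main results are stated in Section~\ref{sec:main}. Stability is proved in Section~\ref{sec:stab}, the stationary bounds in Section~\ref{sec:bounds}, and the statements on the fixed point in Section~\ref{sec:fixed}. Section~\ref{sec:concl} concludes, and Appendix~\ref{app:process} treats process convergence.

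\section{System Model}
\label{sec:model}

The model is that of~\cite{BM}. There are $N$ servers in $M$ pools. Pool $j\in[M]$ has $N\gamma_j$ servers of speed $\mu_j$, where
\[
\mu_1>\dots>\mu_M>0,\qquad \gamma_j>0,\qquad \sum_{j}\gamma_j=\sum_{j}\gamma_j\mu_j=1,
\]
and $N$ ranges over the values for which every $N\gamma_j$ is an integer. Each server has an infinite buffer and serves its jobs in order of arrival. Jobs arrive as a Poisson process of rate $N\lambda$, with $0<\lambda<1$ fixed, and have independent exponential sizes of mean one.

Let $Q_{k,j}$ be the number of jobs at the $k$th server of pool $j$, including the one in service, and let $Q_{\min}=\min_{k,j}Q_{k,j}$. A \emph{stationary policy} assigns each arrival to a server by a possibly randomised rule that depends only on the current vector $\mf Q=(Q_{k,j})$. Under such a policy, $\mf Q$ is a Markov chain with total jump rate at most $2N$. We denote its generator by $G$.

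\begin{defn}
The SA-JSQ policy assigns an arrival to the fastest pool that contains a server with $Q_{\min}$ jobs. Within that pool, it chooses one such server uniformly at random.
\end{defn}

Let $x^{(N)}_{i,j}$ be the fraction of servers in pool $j$ holding at least $i$ jobs. The array $\mf x^{(N)}=(x^{(N)}_{i,j},\,i\ge1,\,j\in[M])$ lies in
\[
S=\Big\{\mf s: 1\ge s_{1,j}\ge s_{2,j}\ge\dots\ge0 \text{ for all } j,\ \ \norm{\mf s}_1:=\max_{j}\sum_{i\ge1}|s_{i,j}|<\infty\Big\},
\]
which carries the metric induced by $\norm{\cdot}_1$. Functions on $S$ are regarded as functions of $\mf Q$ through $\mf x^{(N)}$. For $0\le j\le M$ and $\mf s\in S$, put
\[
c_j=\sum_{l\le j}\gamma_l\mu_l,\qquad
u_j=\sum_{l\le j}\gamma_l(1-s_{1,l}),\qquad
d_j=\sum_{l\le j}\gamma_l\mu_l s_{1,l}.
\]
After division by $N$, these are the capacity, the number of idle servers and the departure rate of the $j$ fastest pools. The scaled numbers of jobs and of waiting jobs are
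\[
r=\sum_{j}\gamma_j\sum_{i\ge1}s_{i,j},\qquad w=\sum_{j}\gamma_j\sum_{i\ge2}s_{i,j}.
\]
By Little's law, the steady-state mean response time under a policy $\Pi$ is $\bar T_{N,\Pi}=\E[r]/\lambda$, where $\E$ refers to a stationary distribution. If there is none, we set $\bar T_{N,\Pi}=\infty$.

\section{Lower Bound on the Mean Response Time}
\label{sec:lower}

Let $m\in[M]$ be the index with $c_{m-1}\le\lambda<c_m$, so that pool $m$ is the slowest pool needed to carry the load with capacity to spare. Define
\begin{equation}\label{eq:xstar}
x^*_{1,j}=1\wedge\frac{(\lambda-c_{j-1})_+}{\gamma_j\mu_j},\qquad x^*_{i,j}=0\quad(i\ge2),
\end{equation}
and
\[
a=\frac{c_m-\lambda}{\mu_m}>0,\qquad
z^*=\sum_{j\le m}\gamma_j-a=\sum_{j<m}\gamma_j+\frac{\lambda-c_{m-1}}{\mu_m}.
\]
These are the state $\mf x^*$ and the constant $z^*=r(\mf x^*)$ of~\cite{BM}. In state $\mf x^*$ the pools faster than $m$ are fully busy, the slower pools are empty, and $\gamma_m(1-x^*_{1,m})=a$. We abbreviate
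\[
u=u_m,\qquad v=u_{m-1},\qquad b=\sum_{j>m}\gamma_js_{1,j}.
\]
The following relations hold on $S$ and come directly from the definitions:
\begin{align}
\lambda-d_{m-1}&\ge(\lambda-c_{m-1})+\mu_m v, \label{eq:fast}\\
\lambda-d_m&=\mu_m(u-a)+\Delta,\qquad
\Delta:=\sum_{j<m}\gamma_j(\mu_j-\mu_m)(1-s_{1,j})\in[0,\mu_1v], \label{eq:marginal}\\
\mu_M b&\le d_M-d_m\le\mu_m b, \label{eq:slow}\\
r-z^*&=a-u+b+w. \label{eq:total}
\end{align}
For the first two, write $\lambda-d_j=\lambda-c_j+\sum_{l\le j}\gamma_l\mu_l(1-s_{1,l})$.

To take stationary expectations of drifts we use a standard lemma (see~\cite{GZ}). It requires no moment assumptions.

\begin{lem}\label{lem:drift}
Consider a stationary policy with a stationary distribution, and let $f\ge0$ be a function of $\mf Q$.
\begin{enumerate}[label=(\alph*),nosep]
\item If the jumps of $f$ are uniformly bounded, then $\E[Gf]=0$.
\item If $Gf\le g-h$ with $g,h\ge0$, then $\E[h]\le\E[g]$.
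\end{enumerate}
\end{lem}

\begin{proof}
The jump rates are bounded, so the balance equations give $\E[G(f\wedge K)]=0$ for every constant $K$. In case (a), $G(f\wedge K)\to Gf$ pointwise and boundedly as $K\to\infty$. In case (b), $G(f\wedge K)$ is at most $Gf$ where $f<K$ and at most $0$ elsewhere. Hence $\E[h\,\indic{f<K}]\le\E[g]$, and we let $K\to\infty$.
\end{proof}

Every policy has $Gr=\lambda-d_M$. Part (a) therefore gives conservation of flow:
\begin{equation}\label{eq:flow}
\E[d_M]=\lambda .
\end{equation}

\begin{thm}\label{thm:lower}
For every $N$ and every stationary policy $\Pi$, we have $\bar T_{N,\Pi}\ge z^*/\lambda$.
\end{thm}

\begin{proof}
By~\eqref{eq:marginal} and~\eqref{eq:total}, $\mu_m(r-z^*)=d_m-\lambda+\Delta+\mu_m(b+w)$. With~\eqref{eq:slow}, this gives
\begin{equation}\label{eq:sandwich}
d_M-\lambda\ \le\ \mu_m(r-z^*)\ \le\ d_M-\lambda+\mu_1v+\mu_m(b+w).
\end{equation}
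Take expectations in the first inequality and use~\eqref{eq:flow}.
\end{proof}

\section{Analysis setup and main results}
\label{sec:main}

From now on the policy is SA-JSQ. Our first result gives stability, and bounds the number of waiting jobs by the probability that no server is idle.

\begin{thm}\label{thm:stab}
For every $N$, the chain $\mf Q$ is positive recurrent, and in steady state
\begin{equation}\label{eq:waiting}
\E[w]\le\frac{\lambda}{(1-\lambda)\mu_M}\,\P(Q_{\min}\ge1).
\end{equation}
\end{thm}

We write $\mf x^{(N)}(\infty)$ for the stationary state and $\bar T_N$ for the mean response time under SA-JSQ. The main theorem also concerns the fluid equations, in which $p_{i,j}(t)$ stands for the share of arrivals sent to servers of pool $j$ holding $i$ jobs.

\begin{defn}\label{def:fluid}
A path $\mf x:[0,\infty)\to S$ is a \emph{fluid solution} if there are measurable functions $p_{i,j}\ge0$, $i\ge0$, $j\in[M]$, such that
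\begin{equation}\label{eq:fluid}
x_{i,j}(t)=x_{i,j}(0)+\frac{\lambda}{\gamma_j}\int_0^tp_{i-1,j}(y)\,dy-\mu_j\int_0^t\big(x_{i,j}(y)-x_{i+1,j}(y)\big)\,dy
\end{equation}
for all $i\ge1$, $j\in[M]$ and $t\ge0$, and such that for almost every $t$:
\begin{enumerate}[label=\textbf{F\arabic*.},nosep]
\item $\sum_{i,j}p_{i,j}(t)=1$;
\item for each $j\in[M]$, if $u_j(\mf x(t))>0$ then $\sum_{l\le j}p_{0,l}(t)=1$.
\end{enumerate}
\end{defn}

In~\cite[Theorem~10]{BM}, $p_{i,j}(t)$ is a function of $\mf x(t)$ subject to five properties P1--P5. Property P1 is F1, and P4--P5 imply F2. Our results therefore apply to every solution of the equations of~\cite{BM}.\footnote{As printed, P5 sends all arrivals to the fastest pool having a positive fraction of idle servers. This is too strong, since the faster pools need a share of the arrivals to remain full, for example at $\mf x^*$ when $m\ge2$. The weaker condition F2 is the one that the limit satisfies.} In Appendix~\ref{app:process} we show that every limit point of the processes $\mf x^{(N)}$ is a fluid solution.

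\begin{thm}\label{thm:main}
Let $0<\lambda<1$ and let $\mf x^*$ be given by~\eqref{eq:xstar}.
\begin{enumerate}[label=(\roman*)]
\item (Fixed Point): The constant path $\mf x^*$ is a fluid solution, and it is the only one with $\mf x(0)=\mf x^*$. No other constant path is a fluid solution.
\item (Global Stability): Every fluid solution satisfies $\norm{\mf x(t)-\mf x^*}_1\to0$ as $t\to\infty$.
\item (Interchange of Limits): For all $N$, $\E\norm{\mf x^{(N)}(\infty)-\mf x^*}_1\le C/\sqrt N$. In particular, $\mf x^{(N)}(\infty)\Rightarrow\mf x^*$ in $S$.
\item (Optimality): For all $N$,
\[
\frac{z^*}{\lambda}\le\inf_\Pi\bar T_{N,\Pi}\le\bar T_N\le\frac{z^*}{\lambda}+\frac{C}{\sqrt N}.
\]
If $\lambda>c_{m-1}$, then $C/\sqrt N$ can be replaced by $C/N$.
\end{enumerate}
\end{thm}

To prove convergence to $\mf x^*$, it is enough to control four numbers. Indeed, treating the levels $i=1$ and $i\ge2$ separately,
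\begin{equation}\label{eq:dist}
\big(\min_j\gamma_j\big)\norm{\mf s-\mf x^*}_1\le\sum_{i,j}\gamma_j|s_{i,j}-x^*_{i,j}|=v+|u-v-a|+b+w\le|u-a|+2v+b+w .
\end{equation}

\section{Stability}
\label{sec:stab}

We use Foster's criterion in the following form (see~\cite[Appendix~D]{KY}). An irreducible chain on a countable set with bounded jump rates is positive recurrent if there is a function $\Phi\ge0$ such that $G\Phi$ is bounded above and $G\Phi\le-1$ outside a finite set.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:stab}}:
The chain is irreducible. Departures lead from any state to the empty one, $nN$ arrivals then make every queue length equal to $n$, and further departures lead to any state with queue lengths at most $n$. Let
\[
\Phi=\frac1N\sum_{k,j}\binom{Q_{k,j}}{2},\qquad \tilde w=\frac1N\sum_{k,j}\mu_j(Q_{k,j}-1)_+ .
\]
An arrival raises $N\Phi$ by $Q_{\min}$, and a departure from server $(k,j)$ lowers it by $Q_{k,j}-1$. Hence $G\Phi=\lambda Q_{\min}-\tilde w$. The speeds of the servers sum to $N$, so $\tilde w\ge(Q_{\min}-1)_+=Q_{\min}-\indic{Q_{\min}\ge1}$. Since also $\tilde w\ge\mu_Mw$, we obtain
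\[
G\Phi\le\lambda\,\indic{Q_{\min}\ge1}-(1-\lambda)\mu_Mw .
\]
The sets $\{\mf Q:w\le K\}$ are finite, so Foster's criterion applies. Lemma~\ref{lem:drift}(b) then gives~\eqref{eq:waiting}. \qed

\section{Uniform bounds and optimality}
\label{sec:bounds}

Put $\kappa=(\mu_1/\mu_m)^2\ge1$. Our Lyapunov function is
\begin{equation}\label{eq:L}
L=\tfrac12(u-a)^2+\tfrac\kappa2v^2+a(b+w).
\end{equation}
It is non-negative, and by~\eqref{eq:dist} it vanishes only at $\mf x^*$. The coefficient of $b+w$ is chosen so that, by~\eqref{eq:total},
\begin{equation}\label{eq:L2}
L=\tfrac12u_m^2+\tfrac\kappa2u_{m-1}^2+a\,r+\text{constant}.
\end{equation}
The drift of each term in~\eqref{eq:L2} is easy to bound. The next lemma adds up these bounds, and it serves both the finite system and the fluid equations.

\begin{lem}\label{lem:key}
On $S$ we have
\[
u(d_m-\lambda)+\kappa v(d_{m-1}-\lambda)+a(\lambda-d_M)\le-H,
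\]
where $H$ is the following sum of non-negative terms:
\[
H=\tfrac{\mu_m}2(u-a)^2+\tfrac{\kappa\mu_m}2v^2+\kappa(\lambda-c_{m-1})v+a\mu_Mb .
\]
\end{lem}

\begin{proof}
The left side equals $-(u-a)(\lambda-d_m)-\kappa v(\lambda-d_{m-1})-a(d_M-d_m)$. By \eqref{eq:fast}--\eqref{eq:slow}, this is at most
\[
-\mu_m(u-a)^2+\mu_1|u-a|v-\kappa\mu_mv^2-\kappa(\lambda-c_{m-1})v-a\mu_Mb .
\]
Finally, $\mu_1|u-a|v\le\frac{\mu_m}2\big((u-a)^2+\kappa v^2\big)$ by the choice of $\kappa$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}(iii) and (iv)}:
If $u_j>0$, then SA-JSQ sends an arrival to an idle server in one of the $j$ fastest pools. Thus $u_j$ falls by $1/N$ at rate $N\lambda\indic{u_j>0}$. It rises by $1/N$ only at a departure from these pools, hence at rate at most $Nd_j$. Since $\lambda,d_j\le1$,
\[
G\big(\tfrac12u_j^2\big)\le\lambda\indic{u_j>0}\Big(-u_j+\frac1{2N}\Big)+d_j\Big(u_j+\frac1{2N}\Big)\le u_j(d_j-\lambda)+\frac1N .
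\]
Together with $Gr=\lambda-d_M$, \eqref{eq:L2} and Lemma~\ref{lem:key}, this gives $GL\le2\kappa/N-H$. By Lemma~\ref{lem:drift}(b), $\E[H]\le2\kappa/N$. Reading off the four terms of $H$,
\begin{equation}\label{eq:moments}
\E[(u-a)^2]\le\frac{4\kappa}{\mu_mN},\quad
\E[v^2]\le\frac{4}{\mu_mN},\quad
(\lambda-c_{m-1})\E[v]\le\frac2N,\quad
\E[b]\le\frac{2\kappa}{a\mu_MN}.
\end{equation}
If no server is idle then $u=0$. Hence Markov's inequality and~\eqref{eq:waiting} give
\begin{equation}\label{eq:w}
\P(Q_{\min}\ge1)\le\frac{\E[(u-a)^2]}{a^2}\le\frac CN,\qquad \E[w]\le\frac CN .
\end{equation}
Part (iii) follows from~\eqref{eq:dist}, \eqref{eq:moments}, \eqref{eq:w} and the Cauchy--Schwarz inequality.

For part (iv), the lower bound is Theorem~\ref{thm:lower}. Taking expectations in the second inequality of~\eqref{eq:sandwich} and using~\eqref{eq:flow},
\[
\lambda\bar T_N-z^*\le\frac{\mu_1}{\mu_m}\E[v]+\E[b]+\E[w].
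\]
The last two terms are at most $C/N$. By~\eqref{eq:moments}, $\E[v]\le C/\sqrt N$ in all cases, and $\E[v]\le C/N$ if $\lambda>c_{m-1}$. \qed

\section{Fixed Point Characterisation}
\label{sec:fixed}

We now apply Lemma~\ref{lem:key} along a fluid solution.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}(i) and (ii)}:
Take $p_{0,j}=\gamma_j\mu_jx^*_{1,j}/\lambda$ and $p_{i,j}=0$ for $i\ge1$. Then the constant path $\mf x^*$ satisfies~\eqref{eq:fluid}. Condition F1 holds because $d_M(\mf x^*)=\lambda$. Condition F2 holds because $u_j(\mf x^*)>0$ only for $j\ge m$, and $p_{0,l}=0$ for $l>m$. So $\mf x^*$ is a fluid solution.

Let $\mf x$ be any fluid solution, and evaluate all functions at $\mf x(t)$. By~\eqref{eq:fluid}, each $x_{i,j}$ is Lipschitz in $t$. Both integrands in~\eqref{eq:fluid} are non-negative and the second telescopes in $i$, so we may sum the equations over $i$. Using F1, we find that $r$ and $w$ are Lipschitz and that, almost everywhere,
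\begin{equation}\label{eq:rw}
\dot r=\lambda-d_M,\qquad
\dot w=\lambda\sum_{j}\sum_{i\ge1}p_{i,j}-\sum_j\gamma_j\mu_jx_{2,j}.
\end{equation}
The equations with $i=1$ give $\dot u_j\le d_j-\lambda\sum_{l\le j}p_{0,l}$, and so $u_j\dot u_j\le u_j(d_j-\lambda)$ by F2. By~\eqref{eq:L2} and Lemma~\ref{lem:key}, $\dot L\le-H$ almost everywhere. Therefore
\begin{equation}\label{eq:dissip}
L(\mf x(t))+\int_0^tH(\mf x(y))\,dy\le L(\mf x(0)),\qquad t\ge0 .
\end{equation}
If $\mf x(0)=\mf x^*$, the right side is zero, and hence $\mf x(t)=\mf x^*$ for all $t$.

For a general initial state, \eqref{eq:dissip} shows that $H(\mf x(t))$ is integrable on $[0,\infty)$. It is also non-negative and Lipschitz, being a polynomial in the bounded Lipschitz functions $x_{1,j}$. It therefore tends to zero, which means that $u\to a$, $v\to0$ and $b\to0$.

It remains to show that $w\to0$. Since $a>0$, there is a $t_0$ such that $u>0$ on $[t_0,\infty)$. By F1 and F2, $p_{i,j}=0$ almost everywhere on this interval for all $i\ge1$. Thus every $x_{i,j}$ with $i\ge2$ is non-increasing on $[t_0,\infty)$. Moreover, \eqref{eq:rw} and $w\ge0$ show that each $x_{2,j}$ is integrable, so it tends to zero. Now
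\[
x_{i,j}(t)\le x_{2,j}(t)\wedge x_{i,j}(t_0)\qquad(i\ge2,\ t\ge t_0),
\]
and $\mf x(t_0)$ is summable, so $w\to0$ by dominated convergence. By~\eqref{eq:dist}, $\norm{\mf x(t)-\mf x^*}_1\to0$. This proves (ii), and it also shows that no constant path other than $\mf x^*$ is a fluid solution. \qed

\section{Conclusion and Future Works}
\label{sec:concl}

We have derived the asymptotic optimality of SA-JSQ, the interchange of limits and the global stability of the fluid equations from the drift of the function~\eqref{eq:L}. This drift bound uses only that an arrival takes the fastest idle server when there is one. The shortest-queue rule among busy servers enters only through Theorem~\ref{thm:stab}. Our constants grow without bound as $\lambda$ increases to one of the values $c_j$. It would be interesting to know whether an equally short argument gives sharp bounds when the load approaches such a value as $N$ grows.

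\appendix
\section{Process convergence}
\label{app:process}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that the limit points of $\mf x^{(N)}$ are fluid solutions, and it identifies their routing shares. The compactness argument is the standard one, as in~\cite{MBLW,BM}.

Order the pairs $(i,j)$, $i\ge1$, $j\in[M]$, lexicographically. For $\mf s\in S$, let $\sigma(\mf s)$ be the first pair with $s_{i,j}<1$. If $\sigma(\mf x^{(N)})=(i,j)$, then SA-JSQ sends an arrival to a server of pool $j$ holding $i-1$ jobs. Define $\rho_{i-1,j}(\mf s)$ as the mass given to $(i,j)$ when one unit is distributed over the pairs, in order, as follows. Each pair before $\sigma(\mf s)$ receives the smaller of $\gamma_j\mu_j(1-s_{i+1,j})/\lambda$ and the mass still available. The pair $\sigma(\mf s)$ receives all that remains.

\begin{thm}
Suppose that $\mf x^{(N)}(0)\Rightarrow\mf x(0)$ in $S$. Then the processes $\mf x^{(N)}$ are relatively compact in the Skorohod space $D_S[0,\infty)$. Every limit point is almost surely a fluid solution with $p_{i,j}(t)=\rho_{i,j}(\mf x(t))$ for almost every $t$.
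\end{thm}

\begin{proof}
\textbf{Step 1: Martingale representation.}
Let $A^{(N)}_{i,j}(t)$ be the time in $[0,t]$ during which $\sigma(\mf x^{(N)})=(i,j)$. By Dynkin's formula,
\begin{equation}\label{eq:mart}
x^{(N)}_{i,j}(t)=x^{(N)}_{i,j}(0)+\frac\lambda{\gamma_j}A^{(N)}_{i,j}(t)-\mu_j\int_0^t\big(x^{(N)}_{i,j}-x^{(N)}_{i+1,j}\big)\,dy+\mathcal M^{(N)}_{i,j}(t),
\end{equation}
where $\mathcal M^{(N)}_{i,j}$ is a martingale. Its jumps have size $1/(N\gamma_j)$ and occur at rate at most $2N$, so Doob's inequality gives $\E\sup_{t\le T}\mathcal M^{(N)}_{i,j}(t)^2\le8T/(N\gamma_j^2)$. The other terms are Lipschitz uniformly in $N$. Hence every coordinate of $(\mf x^{(N)},A^{(N)})$ is tight, with continuous limit points.

\textbf{Step 2: Relative compactness.}
Fix $T,\epsilon>0$. On $[0,T]$, we have $Q_{\min}\le r$, and $r$ is at most its initial value plus $1/N$ times the number of arrivals in $[0,T]$. This bound is tight in $N$. So there is an $n$ such that, for every $N$, with probability at least $1-\epsilon$ we have $Q_{\min}<n$ throughout $[0,T]$. On this event,
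\begin{equation}\label{eq:mass}
\sum_{i\le n}\sum_jA^{(N)}_{i,j}(T)=T,
\end{equation}
and $x^{(N)}_{i,j}$ is non-increasing on $[0,T]$ for all $i>n$. The initial states are tight in $S$, so their tails $\sum_j\sum_{i>n'}x^{(N)}_{i,j}(0)$ tend to zero in probability as $n'\to\infty$, uniformly in $N$. The same therefore holds for the supremum of the tails over $[0,T]$. With Step~1, this gives tightness in $D_S[0,\infty)$, with continuous limit points.

\textbf{Step 3: Characterisation of the limit.}
Take a subsequence along which $(\mf x^{(N)},A^{(N)})$ converges weakly to $(\mf x,A)$. By Skorohod's representation theorem, we may assume that each coordinate converges locally uniformly, almost surely. Each $A_{i,j}$ is non-decreasing, and every finite sum of distinct $A_{i,j}$ is $1$-Lipschitz. Thus $p_{i-1,j}:=\dot A_{i,j}\ge0$ satisfies $\sum_{i,j}p_{i,j}\le1$ almost everywhere, and~\eqref{eq:mart} becomes~\eqref{eq:fluid}. The identity~\eqref{eq:mass} passes to the limit with probability at least $1-\epsilon$. Since $T$ and $\epsilon$ are arbitrary, F1 holds almost surely.

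If $x_{i,j}(t)<1$, then $x^{(N)}_{i,j}<1$ on a fixed neighbourhood of $t$ for all large $N$. So $A_{i',j'}$ is constant near $t$ for every pair $(i',j')$ after $(i,j)$. Hence the pairs after $\sigma(\mf x(t))$ receive no mass, which together with F1 gives F2. If $(i,j)$ comes before $\sigma(\mf x(t))$, then $x_{i,j}$ takes its largest possible value $1$ at $t$, so its derivative there is zero whenever it exists. By~\eqref{eq:fluid}, $\lambda p_{i-1,j}(t)=\gamma_j\mu_j(1-x_{i+1,j}(t))$ for almost every such $t$. By F1, the pair $\sigma(\mf x(t))$ receives the remaining mass. Thus $p_{i,j}(t)=\rho_{i,j}(\mf x(t))$ almost everywhere.
\end{proof}

\end{document}
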